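# The fractional Calderón problem with a potential and disjoint sources and receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feizmohammadi, Krupchyk and Uhlmann proved that a closed Riemannian manifold and a potential $V$ are determined by measurements for $(-\Delta_g)^\alpha+V$ with sources and receivers in the same open set. We allow two arbitrary open sets, possibly at positive distance. Uniqueness then fails for constant potentials. We prove that it holds for every nonconstant potential on a surface, and for an explicit class containing all Morse functions in every dimension. No geometric assumption on the manifold is needed. For a single measurement set, we also recover the order $\alpha$ and an arbitrary lower order differential perturbation.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and put $A=-\Delta_g$. Consider
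$$P=A^\alpha+L,\qquad \alpha\in(0,\infty)\setminus\mathbb N,\tag{1}$$
where $L$ is a differential operator of order less than $2\alpha$ with smooth complex coefficients. The main case is a potential, $L=V$. For nonempty open sets $S$ (sources) and $R$ (receivers), the data are
$$\mathcal C^{S,R}(P)=\{(Pu,\,u|_R):u\in C^\infty(M),\ Pu\in C_c^\infty(S)\}.$$
We do not assume that $P$ is invertible. When two manifolds are compared, $S\cup R$ is a common open submanifold of both.

### Previous results

For $S=R$ and $0<\alpha<1$, the case $L=0$ was solved in [FGKU]. A potential was added in [FKU24], and a drift in [CC], under geometric assumptions. The best known result is [FKU26, Theorem 1.1 and Remark 1.4]: if $S=R$, the data determine $(M,g,V)$ with no geometric assumption.

For disjoint $S$ and $R$, the potential can be recovered on a known Euclidean background [GSU, HL]. We know of no result that recovers both an unknown manifold and the potential.

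Disjoint data for the wave equation were studied in [LO, LNOY] and by Ylinen [Y]. He proves uniqueness when the eigenfunctions satisfy $\|\phi\|_{L^2(\omega)}\ge ce^{-C\lambda^\theta}\|\phi\|$ for $\omega=S,R$ and some $\theta<1/2$. He also constructs, in every dimension, nonisometric manifolds with the same spectral projections from $S$ to $R$. These have the same data for $A^\alpha+1$. So the theorem of [FKU26] cannot extend to disjoint sets without some hypothesis.

### New results

We show that a weak hypothesis on the potential suffices. Let $\mathcal A(g,V)$ be the smallest algebra of real smooth functions that contains $1$, $\operatorname{Re}V$ and $\operatorname{Im}V$ and is closed under $(a,b)\mapsto\langle\nabla a,\nabla b\rangle_g$. (Compare the Laplacian algebras of [MR].) Put
$$\operatorname{rank}(g,V)=\max_{x\in M}\ \dim\{da(x):a\in\mathcal A(g,V)\}.$$

**Theorem 1.** *Let $\alpha\in(0,\infty)\setminus\mathbb N$, and let $P_j=(-\Delta_{g_j})^\alpha+V_j$ on $(M_j,g_j)$, with $V_j\in C^\infty(M_j;\mathbb C)$, $j=1,2$. Let $S,R$ be any nonempty open sets such that $g_1=g_2$ and $V_1=V_2$ on $S\cup R$. Suppose that $\mathcal C^{S,R}(P_1)=\mathcal C^{S,R}(P_2)$ and that one of the following holds:*

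- *(a) $S\cap R\ne\emptyset$;*
- *(b) $\operatorname{rank}(g_1,V_1)\ge n-1$;*
- *(c) some $a\in\mathcal A(g_1,V_1)$ has a finite nonempty zero set.*

*Then there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ with $\Phi|_{S\cup R}=\mathrm{Id}$ and $V_1=V_2\circ\Phi$.*

For $\alpha<1$, case (a) is essentially [FKU26]. Cases (b) and (c) are the main new results. They place no condition on the second triple.

**Corollary 2.** *Condition (b) or (c) holds, whatever the metric, in each of these cases:*

1. *$n=2$ and $V_1$ is not constant.*
2. *$\operatorname{Re}V_1$ attains its maximum, or its minimum, at only finitely many points. This includes the open dense set of potentials whose real part is a Morse function.*

In the first case the rank is at least $1$. In the second, subtract the extreme value from $\operatorname{Re}V_1$ and use (c).

Condition (b) needs checking at only one point. That point may lie in $S\cup R$, and then nothing is assumed about the unknown region.

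For example, suppose that $a_1=\operatorname{Re}V$ has a critical point with distinct nonzero Hessian eigenvalues $\kappa_i$. Put $a_{k+1}=\frac12\langle\nabla a_1,\nabla a_k\rangle$. In suitable normal coordinates, $a_k=a_k(0)+\frac12\sum_i\kappa_i^kx_i^2+O(|x|^3)$. The Jacobian of $(a_1,\dots,a_n)$ is therefore
$$\det(\kappa_i^k)\,x_1\cdots x_n+O(|x|^{n+1}),\tag{2}$$
and the rank is $n$.

The threshold $n-1$ is optimal.

**Theorem 3.** *For every $n\ge2$ there are triples $(M_j,g_j,V_j)$ of rank $n-2$ that agree on $S\cup R$ and have equal data for every $\alpha$, but admit no isometry fixing $R$ pointwise.*

The method also strengthens the result for one set.

**Theorem 4.** *Let $P_j=(-\Delta_{g_j})^{\alpha_j}+L_j$ be of the form (1), and let $O$ be a common nonempty open set. If $\mathcal C^{O,O}(P_1)=\mathcal C^{O,O}(P_2)$, then $\alpha_1=\alpha_2$, and there is an isometry $\Phi$ with $\Phi|_O=\mathrm{Id}$ and $L_1(u\circ\Phi)=(L_2u)\circ\Phi$ for all smooth $u$.*

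Theorem 4 recovers a drift without the geometric assumptions of [CC]. It also contains [FKU26, Theorem 1.1]. Indeed, under the hypotheses of that theorem, $P_1u_1=f\in C_c^\infty(O)$ yields a smooth $u_2$ with $u_2=u_1$ on $O$ and $P_2u_2=f$ off $\partial O$. By continuity $P_2u_2=f$ everywhere, and the indices can be exchanged.

**Outline.** Equal data give a map $T$ between the eigenspaces of the two Laplacians, which may be unbounded (§3). If $T$ and $T^{-1}$ are bounded, then $T$ comes from an isometry (§4). The key point is that $T$ also intertwines the potentials, so the eigenspaces of $T^*T$ are invariant under both $A_1$ and $\mathcal A(g_1,V_1)$ (§5). Under (b) or (c), this invariance forces the required bounds (§§6–7).

## 2. Preliminaries

We use the following standard facts.

**(F1)** [Se, Sh] The operator $A^\alpha$ is an elliptic pseudodifferential operator with principal symbol $|\xi|_g^{2\alpha}$. Its full symbol on an open set is determined, modulo smoothing terms, by the metric there. Hence $Pu\in C^\infty$ implies $u\in C^\infty$. Also $P:H^{2\alpha}\to L^2$ is Fredholm of index zero, being a compact perturbation of $A^\alpha+1$.

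**(F2)** [Ar] A solution of $A\phi=\lambda\phi$ that vanishes to infinite order at a point is zero.

**(F3)** (Finite speed of propagation and Tataru's theorem [Ta, KKL].) Let $v$ be smooth, $\omega$ open and $t>0$. Then $\cos(s\sqrt A)v=0$ on $\omega$ for all $|s|<t$ if and only if $v=0$ on $\{x:d(x,\omega)<t\}$.

**(F4)** The operator $e^{-it\sqrt A}$ transports wave front sets by the unit speed geodesic flow for time $t$ [DH]. By Egorov's theorem [Z], for smooth $w,\eta$ and smooth real $\varphi$,
$$\lim_{\hbar\downarrow0}\int\eta\,\big|e^{-i\hbar A/2}(e^{i\varphi/\hbar}w)\big|^2\,dV_g=\int\eta(\exp_x\nabla\varphi(x))\,|w(x)|^2\,dV_g .$$

**(F5)** [Lu, Theorem 1.1] If $x$ is not in the cut locus of $p$, the heat kernel has the form $h_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\beta_t(y)$. Here $\beta_t$ converges in $C^\infty$ near $p$ to a positive function as $t\downarrow0$.

**Notation.** We regard a pair $u=(u_1,u_2)$ as a function on $M_1\sqcup M_2$, and let operators act componentwise. Put $E^j_\lambda=\ker(A_j-\lambda)$ and $E_\lambda=E^1_\lambda\oplus E^2_\lambda$. Let $\pi_\lambda$ denote the spectral projections. For a common open set $\omega$ and $f\in C_c^\infty(\omega)$, put
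$$\rho_\omega u=u_1|_\omega-u_2|_\omega,\qquad \iota f=(f,f).$$
Transposes $P^t$ refer to the bilinear pairing $\int uv\,dV_g$.

The next lemma is a form of the comparison principle in [FKU26, Proposition 2.3 and the proof of Lemma 3.6]. The moment argument is from [FGKU].

**Lemma 5.** *Suppose $g_1=g_2$ on $\omega$. Let $u$ be smooth, with $\rho_\omega u=0$ and $(A-\lambda)\rho_\omega A^\alpha u=0$ on $\omega$ for some real $\lambda$. Then $\rho_\omega\pi_\mu u=0$ for all $\mu$. In particular, $\rho_\omega A^\alpha u=0$.*

*Proof.* Put $v=(A-\lambda)u$, fix $x\in\omega$, and let $c_\mu=(\rho_\omega\pi_\mu v)(x)$. These numbers decrease rapidly. Since $A$ is local,
$$\sum_\mu c_\mu\mu^m=\sum_\mu c_\mu\mu^{\alpha+m}=0,\qquad m=0,1,2,\dots\tag{3}$$

The function $\rho_\omega\cos(s\sqrt A)v$ solves the wave equation on $\mathbb R\times\omega$ with zero Cauchy data. Hence $\sum c_\mu\cos(s\sqrt\mu)=0$ on some interval $|s|<\delta$. Integrating against $(4\pi t)^{-1/2}e^{-s^2/4t}$, we find that $f(t)=\sum c_\mu e^{-t\mu}$ satisfies $|f(t)|\le Ce^{-\delta^2/8t}$ for $t>0$.

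For noninteger $s>0$,
$$\Gamma(-s)\mu^s=\int_0^\infty\Big(e^{-t\mu}-\sum_{0\le i<s}\frac{(-t\mu)^i}{i!}\Big)\frac{dt}{t^{1+s}} .$$
The integrand has constant sign, so we may sum against $c_\mu$ under the integral. By (3), $\int_0^\infty f(t)t^{-1-\alpha-m}dt=0$ for all $m$.

Thus all moments of $r^{\alpha-1}f(1/r)$ on $(0,\infty)$ vanish. This function is integrable and decays exponentially. Its Fourier transform is therefore holomorphic in a strip and vanishes to infinite order at $0$. So $f=0$, and every $c_\mu$ is zero.

This gives $\rho_\omega\pi_\mu u=0$ for $\mu\ne\lambda$. The case $\mu=\lambda$ follows from $\rho_\omega u=0$. ∎

Take $M_2=M_1$ and $u_2=0$, and use (F2). We recover the known fact that $u=A^\alpha u=0$ on a nonempty open set implies $u=0$. Consequently:

**(UC)** An element of $\ker P$ or $\ker P^t$ that vanishes on a nonempty open set is zero.

## 3. From the data to a transplantation of eigenfunctions

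We first remove the kernels by a finite rank perturbation that acts from $R$ to $S$.

**Lemma 6.** *Let $P_1,P_2$ be of the form (1), possibly of different orders, with $\mathcal C^{S,R}(P_1)=\mathcal C^{S,R}(P_2)$. There are finitely many $r_i\in C_c^\infty(R)$ and $s_i\in C_c^\infty(S)$ such that the operators*
$$Q_j=P_j+K,\qquad Ku=\sum_i\Big(\int_Rur_i\,dV_{g_1}\Big)s_i,$$
*are invertible, and $Q_1^{-1}f=Q_2^{-1}f$ on $R$ for all $f\in C_c^\infty(S)$.*

*Proof.* The spaces $\ker P_1$ and $\ker P_1^t$ have the same finite dimension. By (UC), we can choose $(r_i)$ dual to a basis of the first and $(s_i)$ dual to a basis of the second. Each $Q_j$ has index zero, so invertibility follows from injectivity.

Let $Q_1u=0$. Pairing with $\ker P_1^t$ gives $\int ur_i=0$ for all $i$. Then $P_1u=0$, and $u=0$ by the choice of the $r_i$.

Since $Ku$ lies in $C_c^\infty(S)$ and depends only on $u|_R$, we have $\mathcal C^{S,R}(Q_1)=\mathcal C^{S,R}(Q_2)$. So if $Q_2v=0$, then $v$ agrees on $R$ with an element of $\ker Q_1=\{0\}$. Hence $P_2v=0$, and $v=0$ by (UC). The same equality of data gives the last assertion. ∎

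**Proposition 7.** *Let $P_j=A_j^\alpha+L_j$, with $g_1=g_2$ and $L_1=L_2$ on $S\cup R$. Suppose $\mathcal C^{S,R}(P_1)=\mathcal C^{S,R}(P_2)$. Then for every $\lambda$ there is an isomorphism $T:E^1_\lambda\to E^2_\lambda$, commuting with complex conjugation, such that for $\phi\in E_\lambda^1$*
$$T\phi=\phi\ \text{ on }R,\qquad (T^*)^{-1}\phi=\phi\ \text{ on }S,\tag{4}$$
$$\pi_\mu L_2T\phi=T\pi_\mu L_1\phi\quad\text{for all }\mu.\tag{5}$$

Maps as in (4) also arise for the wave equation [Y]. The additional identity (5) is what yields uniqueness here.

*Proof.* Use the bilinear form
$$[u,v]=\int_{M_1}u_1v_1\,dV_{g_1}-\int_{M_2}u_2v_2\,dV_{g_2}.$$
It is nondegenerate on each $E_\lambda$. For $\omega=S,R$ and $f\in C_c^\infty(\omega)$ we have $[u,\iota f]=\int_\omega f\rho_\omega u$. Put
$$G^\omega_\lambda=\{e\in E_\lambda:\rho_\omega e=0\},$$
and let $Q=(Q_1,Q_2)$ be as in Lemma 6.

*Step 1: duality.* Let $q\in C_c^\infty(R)$ and $v=(Q^t)^{-1}\iota q$. For $f\in C_c^\infty(S)$, Lemma 6 gives $[v,\iota f]=[\iota q,Q^{-1}\iota f]=0$. Hence $\rho_Sv=0$.

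The operator $L^t$ is local, and $K^tv_j$ depends only on $v_j|_S$. Therefore
$$\rho_SA^\alpha v=\rho_S(\iota q-L^tv-K^tv)=0.$$
By Lemma 5, $\pi_\lambda v\in G^S_\lambda$ for all $\lambda$.

Now let $e$ belong to the annihilator $(G^S_\lambda)^\perp\subset E_\lambda$, and put $w=Q^{-1}e$. Then
$$[w,\iota q]=[e,v]=[e,\pi_\lambda v]=0$$
for every $q$, so $\rho_Rw=0$. It follows that $\rho_R(L+K)w=0$, and hence $\rho_RA^\alpha w=\rho_Re$. The right side is annihilated by $A-\lambda$. Lemma 5 gives
$$\pi_\mu Q^{-1}e\in G^R_\mu\ \text{ for all }\mu,\qquad \rho_Re=0.\tag{6}$$

*Step 2: dimensions.* Let $m_j=\dim E^j_\lambda$. By (F2), $G^\omega_\lambda$ projects injectively into each $E^j_\lambda$. By (6), $(G^S_\lambda)^\perp\subset G^R_\lambda$. Thus
$$m_1+m_2\le\dim G^S_\lambda+\dim G^R_\lambda\le2\min(m_1,m_2).$$
So all four dimensions are equal, and $(G^S_\lambda)^\perp=G^R_\lambda$.

Therefore $G^R_\lambda$ is the graph of an isomorphism $T$. It commutes with conjugation, since its graph is invariant under conjugation. The annihilator $G^S_\lambda$ is then the graph of $(T^*)^{-1}$. This proves (4).

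*Step 3: intertwining.* Let $\mathcal G=\{u\in L^2:\pi_\mu u\in G^R_\mu\text{ for all }\mu\}$, the closed span of the $G_\mu^R$. By Step 2,
$$\iota f\in\mathcal G\quad\text{for all }f\in C_c^\infty(S).\tag{7}$$
By (6) and continuity, $Q^{-1}\mathcal G\subset\mathcal G$. Hence
$$(A^\alpha+1)Q^{-1}=I-(L+K-1)Q^{-1}$$
maps $\mathcal G$ into itself. It is injective and differs from $I$ by a compact operator, so it maps $\mathcal G$ onto itself.

Let $e\in G^R_\lambda$. Then $(A^\alpha+1)e=(A^\alpha+1)Q^{-1}y$ for some $y\in\mathcal G$, which means $Qe=y\in\mathcal G$. Since $\rho_Re=0$, we have $Ke=\iota f$ with $f\in C_c^\infty(S)$. By (7), $Le=Qe-\lambda^\alpha e-Ke\in\mathcal G$. This is (5). ∎

## 4. Bounded transplantations come from isometries

The next argument is a variant of the distance function method of [KKL, HLOS]. See [LO, LNOY, Y] for its use with disjoint data.

**Proposition 8.** *In Proposition 7, suppose that $T$ and $T^{-1}$ are bounded uniformly in $\lambda$. Then there is an isometry $\Phi:M_1\to M_2$ with $\Phi|_{S\cup R}=\mathrm{Id}$ and $L_1(u\circ\Phi)=(L_2u)\circ\Phi$ for all smooth $u$.*

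*Proof.* The map $T$ extends to an isomorphism of all Sobolev spaces. By (4), $\cos(s\sqrt{A_2})Tv=\cos(s\sqrt{A_1})v$ on $R$. By (F3), every nonzero smooth $v$ therefore satisfies
$$d_1(o,\operatorname{supp}v)=d_2(o,\operatorname{supp}Tv),\qquad o\in R.\tag{8}$$
Write $r^j_x=d_j(x,\cdot)|_R$. On either manifold we have the following property.

$(*)$ *Let $o\in R\setminus\{x\}$ lie outside the cut locus of $x$. If $r_{x'}\ge r_x$ on $R$, with equality at $o$, then $x'=x$.*

Indeed, let $\gamma$ be a minimizing unit speed geodesic from $o$ to $x'$, and let $\ell=r_x(o)$. For small $s>0$ we have $r_x(\gamma(s))\le\ell-s$. This forces $\dot\gamma(0)=-\nabla r_x(o)$, so $x'=\gamma(\ell)=x$. Cut loci are closed and have measure zero, so such points $o$ exist. In particular, $x\mapsto r_x^j$ is injective.

Fix $x\in M_1$ and $o$ as in $(*)$. Choose nonzero smooth $v_k$ supported in $B(x,1/k)$, and points $y_k\in\operatorname{supp}Tv_k$ nearest to $o$. By (8), any limit point $y$ of $(y_k)$ satisfies $r_y^2\ge r_x^1$, with equality at $o$. The same construction for $T^{-1}$ gives $x'\in M_1$ with $r^1_{x'}\ge r^2_y$, with equality at $o$. By $(*)$, $x'=x$, so $r^1_x=r^2_y$.

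By symmetry and compactness, there is a homeomorphism $\Phi:M_1\to M_2$ with
$$d_1(x,o)=d_2(\Phi(x),o),\qquad x\in M_1,\ o\in R.$$
Taking $x=o$ shows that $\Phi|_R=\mathrm{Id}$.

Fix $x$, and let $R'\subset R$ be a nonempty open set avoiding $x$, $\Phi(x)$ and their cut loci. The map that sends $o\in R'$ to the gradient of $d_1(\cdot,o)$ at $x$ is an open map into the unit sphere. The same holds at $\Phi(x)$. So we can choose $o_1,\dots,o_n\in R'$ successively such that the gradients are independent on both manifolds.

The functions $d_j(\cdot,o_i)$ are then local coordinates in which $\Phi$ is the identity. Hence $\Phi$ is a diffeomorphism. The differentials at $x$ of $d_1(\cdot,o)$, $o\in R'$, have length one for both $g_1$ and $\Phi^*g_2$. Their positive multiples fill an open cone, so $g_1=\Phi^*g_2$.

The eigenfunction $(T\phi)\circ\Phi-\phi$ vanishes on $R$, so $T\phi=\phi\circ\Phi^{-1}$. Thus $T$ is unitary, and (4) gives $\psi=\psi\circ\Phi$ on $S$ for every eigenfunction $\psi$ of $A_2$. Eigenfunctions separate points, so $\Phi|_S=\mathrm{Id}$. Finally, (5) gives $L_2T=TL_1$. ∎

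**Proof of Theorem 1(a).** By (4), the eigenfunctions $T\phi$ and $(T^*)^{-1}\phi$ agree on $S\cap R$, hence everywhere. So $T$ is unitary, and Proposition 8 applies. ∎

**Proof of Theorem 4.** We first recover the coefficients on $O$, as in [FKU26, Remark 1.4]. The operators $Q_j^{-1}$ of Lemma 6 are pseudodifferential parametrices of $P_j$, and they agree as maps $C_c^\infty(O)\to C^\infty(O)$. Hence the full symbols of $P_1$ and $P_2$ agree on $O$ modulo smoothing terms.

The principal symbols give $\alpha_1=\alpha_2$ and $g_1=g_2$ on $O$. By (F1), the differential operator $L_1-L_2$ is then smoothing on $O$, so it vanishes there. Now apply Proposition 7. As in the preceding proof, $T$ is unitary, and Proposition 8 applies. ∎

## 5. The polar decomposition

In §§5–7 we work under the hypotheses of Theorem 1, so $L_j=V_j$. Put $\mathcal A=\mathcal A(g_1,V_1)$.

Write $T=U|T|$ on each eigenspace. Then $U$ extends to a unitary map $L^2(M_1)\to L^2(M_2)$. For $c>0$, let $\mathcal H_c$ be the closed span of the eigenfunctions $\phi$ with $|T|\phi=c\phi$, and let $\Pi_c$ be the orthogonal projection onto it. Thus $L^2(M_1)=\bigoplus_c\mathcal H_c$.

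We have $UA_1=A_2U$ and $\Pi_cA_1=A_1\Pi_c$, so $U$ and $\Pi_c$ act on all Sobolev spaces. By (4), every distribution $v$ with $\Pi_cv=v$ satisfies
$$v=c\,Uv\ \text{ on }R,\qquad v=c^{-1}Uv\ \text{ on }S.\tag{9}$$

**Lemma 9.** *Multiplication by any $a\in\mathcal A$ commutes with every $\Pi_c$. Moreover, $Ua=\tilde aU$ for some real $\tilde a\in C^\infty(M_2)$.*

*Proof.* Since $T$ commutes with conjugation, (5) remains true with $(V_1,V_2)$ replaced by $(a,\tilde a)=(\operatorname{Re}V_1,\operatorname{Re}V_2)$ or $(\operatorname{Im}V_1,\operatorname{Im}V_2)$. Let $\phi\in\mathcal H_c$ and $\psi\in\mathcal H_{c'}$ be eigenfunctions. Pairing (5) with $U\psi$ gives
$$c\,\langle\tilde aU\phi,U\psi\rangle=c'\langle a\phi,\psi\rangle .$$
Exchanging $\phi$ and $\psi$ and conjugating gives
$$c'\langle\tilde aU\phi,U\psi\rangle=c\,\langle a\phi,\psi\rangle .$$
If $c\ne c'$, both inner products vanish. If $c=c'$, they are equal. This proves the lemma for the generators of $\mathcal A$.

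The functions with the two stated properties form an algebra. It is closed under the gradient pairing, because $[[\Delta,a],b]=2\langle\nabla a,\nabla b\rangle$. ∎

By polynomial approximation, Lemma 9 extends to smooth functions of finitely many elements of $\mathcal A$.

By Proposition 8, it remains to show that the numbers $c$ with $\mathcal H_c\ne0$ are bounded above and bounded away from zero.

## 6. Proof of Theorem 1(b)

We work on $M_1$. The aim is to find, in each nonzero $\mathcal H_c$, a function with a fixed fraction of its mass in $R$, and another with a fixed fraction in $S$.

Choose $F=(a_1,\dots,a_{n-1})$, with $a_i\in\mathcal A$, that is a submersion at some point. By Sard's theorem, $F$ attains a regular value. After subtracting constants, this value is $0$. Then $\Sigma=F^{-1}(0)$ is a disjoint union of circles $\Sigma_1,\dots,\Sigma_N$.

Let $b$ be the determinant of the Gram matrix $(\langle\nabla a_i,\nabla a_k\rangle)$, and let $(B_{ik})$ be its adjugate. All these functions belong to $\mathcal A$. Fix a real $\chi\in C_c^\infty(\mathbb R^{n-1})$ with $\int\chi^2=1$, and put $\chi_\varepsilon=\varepsilon^{-(n-1)/2}\chi(F/\varepsilon)$. By the coarea formula, for continuous $f$,
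$$\lim_{\varepsilon\to0}\int f\chi_\varepsilon^2\,dV_{g_1}=\int_\Sigma f\,d\sigma,\tag{10}$$
where $d\sigma$ is $b^{-1/2}$ times arc length.

*Step 1: an ordinary differential operator on $\Sigma$.* Put
$$X_i=\tfrac12[\Delta,a_i]=\nabla a_i\cdot\nabla+\tfrac12\Delta a_i,\qquad D=\tfrac12(b\circ\Delta+\Delta\circ b)-\sum_{i,k}X_iB_{ik}X_k .$$
By Lemma 9, these operators commute with every $\Pi_c$. The $X_i$ are real and skew-symmetric, so $D$ is real and symmetric.

Near $\Sigma$, let $\tau$ be a unit vector field tangent to the level curves of $F$, defined locally up to sign. The leading part of $D$ is given by the quadratic form
$$b|\xi|^2-\sum B_{ik}\,\xi(\nabla a_i)\,\xi(\nabla a_k)=b\,\xi(\tau)^2.$$
A real symmetric differential operator of order at most one is a multiplication operator. Hence, near $\Sigma$,
$$Du=\operatorname{div}\big(b\,(\tau u)\,\tau\big)+qu$$
with $q$ real and smooth.

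It follows that $(Du)|_\Sigma=D_\Sigma(u|_\Sigma)$ for a real elliptic second order operator $D_\Sigma$ on $\Sigma$. Also $D$ commutes with $\chi_\varepsilon^2$ for small $\varepsilon$. By (10), $D_\Sigma$ is symmetric in $L^2(\Sigma,d\sigma)$.

*Step 2: each nonzero $\mathcal H_c$ contains a smooth $u$ such that $u|_\Sigma$ is a normalized eigenfunction of $D_\Sigma$.* Since $\Pi_c$ commutes with $\chi_\varepsilon^2$, (10) gives
$$\int_\Sigma(\Pi_cu)\,\bar v\,d\sigma=\int_\Sigma u\,\overline{\Pi_cv}\,d\sigma,\qquad u,v\in C^\infty(M_1).$$
So $(\Pi_cu)|_\Sigma$ depends only on $u|_\Sigma$. This defines a symmetric idempotent $\Pi_c^\Sigma$ on $C^\infty(\Sigma)$. It commutes with $D_\Sigma$ and extends to an orthogonal projection on $L^2(\Sigma,d\sigma)$.

Suppose $\Pi_c^\Sigma=0$, and let $\phi\in\mathcal H_c$ be a nonzero eigenfunction of $A_1$. Then $X_{i_1}\cdots X_{i_k}\phi=0$ on $\Sigma$ for all $k\ge0$ and all indices. The $\nabla a_i$ span the normal spaces of $\Sigma$. By induction on $k$, $\phi$ vanishes to infinite order on $\Sigma$, contradicting (F2).

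Thus $\Pi_c^\Sigma\psi_0\ne0$ for some eigenfunction $\psi_0$ of $D_\Sigma$. To obtain $u$, extend $\psi_0$ smoothly to $M_1$, apply $\Pi_c$, and normalize.

*Step 3: a one-dimensional estimate.* Let $J\subset\Sigma$ be open and meet every $\Sigma_l$. There is $\kappa>0$ such that every normalized eigenfunction $\psi$ of $D_\Sigma$ satisfies
$$\int_J|\psi|^2d\sigma\ge\kappa.\tag{11}$$

To see this, cut each circle at a point. A Liouville transformation independent of $\Lambda$ turns $-D_\Sigma\psi=\Lambda\psi$ into $-y''+q_0y=\Lambda y$ on a compact interval. As $\Lambda\to+\infty$, variation of constants gives, uniformly,
$$y(s)=z_1\cos(\sqrt\Lambda s)+z_2\sin(\sqrt\Lambda s)+O(\Lambda^{-1/2}|z|).$$
The mean of $|y|^2$ over any fixed subinterval is therefore $(\frac12+o(1))|z|^2$. Summing over the circles proves (11) for large $\Lambda$. There remain finitely many eigenspaces, each of finite dimension. For these, (11) follows from uniqueness for ordinary differential equations.

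*Step 4: transport to the measurement sets.* Let $\omega$ be $R$ or $S$. Choose $o\in\omega$ and $\eta\in C_c^\infty(\omega)$ with $0\le\eta\le1$ and $\eta=1$ on an open neighbourhood $\omega'$ of $o$.

Let $x_l$ be a point of $\Sigma_l$ nearest to $o$. Then $o=\exp_{x_l}\zeta_l$ with $\zeta_l$ normal to $\Sigma$. Hence $\zeta_l=\nabla\varphi_l(x_l)$ for some real linear combination $\varphi_l$ of the $a_i$. Put
$$\Psi_l(x)=\exp_x\nabla\varphi_l(x),\qquad J=\Sigma\cap\bigcup_l\Psi_l^{-1}(\omega').$$
The set $J$ is open in $\Sigma$ and meets every $\Sigma_l$. Let $\kappa_\omega$ be its constant in (11). It does not depend on $c$.

Let $\mathcal H_c\ne0$, and take $u$ from Step 2. By (11), there is $l$ with
$$\int_\Sigma(\eta\circ\Psi_l)|u|^2d\sigma\ge\kappa_\omega/N.$$
By Lemma 9, the function
$$v=e^{-i\hbar A_1/2}\big(e^{i\varphi_l/\hbar}\chi_\varepsilon u\big)$$
belongs to $\mathcal H_c$. Let $\hbar\to0$ and then $\varepsilon\to0$. By (F4) and (10), $\|v\|^2\to1$, while $\int\eta|v|^2$ tends to a limit that is at least $\kappa_\omega/N$.

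On the other hand, (9) gives $\|v\|_{L^2(R)}\le c\|v\|$ and $\|v\|_{L^2(S)}\le c^{-1}\|v\|$. Taking $\omega=R$ and then $\omega=S$, we obtain
$$\kappa_R/N\le c^2\le N/\kappa_S .$$
Proposition 8 completes the proof. ∎

## 7. Proof of Theorem 1(c)

Let $a\in\mathcal A$ have a finite nonempty zero set $Z_1$, and let $Z_2=\tilde a^{-1}(0)$. We show that $T$ is unitary by studying its action on distributions supported in $Z_1$.

*Step 1: finite dimensional spaces.* Let $\mathcal E_j$ be the space of distributions supported in $Z_j$. Put $\mathcal E_j^k=\mathcal E_j\cap H^{-k-(n+1)/2}$ for $k=0,1,\dots$. When $Z_j$ is finite, $\mathcal E_j^k$ consists of the elements of order at most $k$ and has finite dimension.

A distribution $\nu$ lies in $\mathcal E_1$ exactly when $\chi(a)\nu=0$ for all $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. The same holds for $\mathcal E_2$ with $\tilde a$. By Lemma 9, each $\Pi_c$ preserves $\mathcal E_1^k$, and $U\mathcal E_1^k=\mathcal E_2^k$. The space $\mathcal E_2^0$ contains $\delta_q$ for every $q\in Z_2$. So $Z_2$ is finite, and $|Z_2|=|Z_1|$.

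The projections $\Pi_c$ annihilate one another and sum to the identity. Hence only finitely many are nonzero on $\mathcal E_1^k$, and
$$T=\sum_cc\,U\Pi_c,\qquad T'=\sum_cc^{-1}U\Pi_c$$
are bijections $\mathcal E_1^k\to\mathcal E_2^k$. By (9), for every bounded function $f$ and every $\nu\in\mathcal E_1$,
$$f(A_2)T\nu=f(A_1)\nu\ \text{ on }R,\qquad f(A_2)T'\nu=f(A_1)\nu\ \text{ on }S.\tag{12}$$

By (4), $T1=(T^*)^{-1}1=1$. The identity $\langle1,1\rangle=\langle T1,(T^*)^{-1}1\rangle$ then shows that $M_1$ and $M_2$ have the same volume.

*Step 2: $T$ matches the points of $Z_1$ and $Z_2$.* For $q\in Z_2$, choose a unit speed geodesic in $M_2$ from $q$ to a point $x\in R$. Let $t$ be its length and $\xi$ its final covector. Follow the geodesic of $M_1$ through $(x,\xi)$ backwards for time $t$, and call the endpoint $\vartheta(q)$.

Suppose that $\nu$ is supported at $p\in Z_1$ and that $q\in\operatorname{supp}T\nu$. A nonzero distribution supported at a point is singular in every direction. By (F4), $(x,\xi)$ lies in the wave front set of $e^{-it\sqrt{A_2}}T\nu$. By (12), it lies in that of $e^{-it\sqrt{A_1}}\nu$. Therefore $p=\vartheta(q)$.

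Since $T\delta_p\ne0$, we have $Z_1\subset\vartheta(Z_2)$. As $|Z_1|=|Z_2|$, the map $\vartheta$ is a bijection $Z_2\to Z_1$. So $T$ maps the distributions of order at most $k$ at $\vartheta(q)$ bijectively onto those at $q$.

*Step 3: $T$ preserves the size of the leading part.* For $\nu$ of order at most $k$ supported at a point $p$, define
$$s_k(\nu)(\xi)=\nu(\varphi^k)/k!,\qquad\text{where }\varphi(p)=0,\ \nabla\varphi(p)=\xi .$$
This is a homogeneous polynomial of degree $k$ on the tangent space. It is nonzero exactly when $\nu$ has order exactly $k$.

Let $x$ lie outside the cut locus of $p$. Apply (F5) with $\varphi(y)=\frac12(d(x,p)^2-d(x,y)^2)$, whose gradient at $p$ is $\exp_p^{-1}x$. We get
$$\lim_{t\downarrow0}\ (2t)^k\,\frac{(e^{-tA}\nu)(x)}{h_t(x,p)}=s_k(\nu)(\exp_p^{-1}x).\tag{13}$$

Fix $q\in Z_2$ and $p=\vartheta(q)$. Let $R'$ be $R$ with the cut loci of $p$ and $q$ removed. For $x\in R'$, put $\xi_1(x)=\exp_p^{-1}x$ and $\xi_2(x)=\exp_q^{-1}x$, computed in $M_1$ and $M_2$ respectively.

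By Step 2, $T\delta_p=\gamma\delta_q$ for a constant $\gamma$. So (12) gives $h^1_t(x,p)=\gamma h^2_t(x,q)$ on $R$. Letting $t\to\infty$ and using equality of volumes gives $\gamma=1$. Letting $t\to0$ gives $|\xi_1(x)|=|\xi_2(x)|$. By (12) and (13),
$$s_k(\nu)(\xi_1(x))=s_k(T\nu)(\xi_2(x)),\qquad x\in R',\tag{14}$$
for all $\nu$ of order at most $k$ supported at $p$.

Every linear form on $T_qM_2$ equals $s_1(T\nu)$ for some such $\nu$ with $k=1$. So (14) gives $\xi_2=\Theta\xi_1$ on $R'$ for a linear map $\Theta$. It preserves length on the open set $\xi_1(R')$, hence is a linear isometry. Now (14) gives the polynomial identity $s_k(\nu)=s_k(T\nu)\circ\Theta$ for every $k$.

For $\nu\in\mathcal E_j^k$, with component $\nu_z$ at $z\in Z_j$, put
$$\|\nu\|_k=\max_{z\in Z_j}\ \max_{|\xi|=1}|s_k(\nu_z)(\xi)|.$$
We have proved $\|T\nu\|_k=\|\nu\|_k$. Steps 2 and 3 with $S$ in place of $R$ give $\|T'\nu\|_k=\|\nu\|_k$.

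*Step 4: conclusion.* Suppose that $0\ne\nu\in\Pi_c\mathcal E_1$ has order exactly $k$. Then $\|\nu\|_k>0$ and $T\nu=c^2T'\nu$, so $c=1$.

Hence $\Pi_c\mathcal E_1=0$ for $c\ne1$. For such $c$, an eigenfunction in $\mathcal H_c$ is annihilated by every distribution supported in $Z_1$. It vanishes to infinite order there, so it is zero by (F2). Thus $|T|=I$, and Proposition 8 applies. ∎

## 8. Proof of Theorem 3

Let $w_1$ be smooth and positive on $(0,\pi)$, and equal to $\sin r$ within distance $\varepsilon$ of the endpoints. Choose it so that $w_2(r)=w_1(\pi-r)$ differs from $w_1$. Let $Y_j$ be the sphere with metric $dr^2+w_j(r)^2d\theta^2$. Put $R_0=\{r<\varepsilon\}$ and $S_0=\{r>\pi-\varepsilon\}$.

Fix $z>0$ and an angular mode $e^{im\theta}$. For $r<r'$, the radial Green kernel of $A_{Y_j}+z$ with respect to $w_j\,dr$ is
$$y_j^-(r)\,y_j^+(r')/W_j,\qquad W_j=w_j\big((y_j^-)'y_j^+-y_j^-(y_j^+)'\big).$$
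Here $y_j^-$ and $y_j^+$ are the solutions that are bounded at $0$ and at $\pi$ respectively, and $W_j$ is constant.

All four polar caps are isometric. So we can normalize $y_j^-(r)=y(r)$ on $R_0$ and $y_j^+(r)=y(\pi-r)$ on $S_0$, with one function $y$. Then $y_2^\pm(r)=y_1^\mp(\pi-r)$, so $W_1=W_2$. Thus the resolvents agree as maps from $S_0$ to $R_0$. By meromorphic continuation in $z$, so do the spectral projections.

Let $(X,g_X)$ be a closed connected manifold of dimension $n-2$, a point if $n=2$. By (2), there is a positive function $V$ on $X$ with $\operatorname{rank}(g_X,V)=n-2$. Put
$$M_j=Y_j\times X,\qquad V_j=V,\qquad S=S_0\times X,\qquad R=R_0\times X,$$
with the product metrics. Both triples have rank $n-2$. The operators $P_j$ are invertible, and
$$P_j^{-1}(f_0\otimes f_1)=\sum_\mu\pi^{Y_j}_\mu f_0\otimes\big((\mu+A_X)^\alpha+V\big)^{-1}f_1 .$$
For $f_0\in C_c^\infty(S_0)$, the right side restricted to $R$ is independent of $j$. Such products span a dense subspace of $L^2(S)$, so the data agree.

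An isometry fixing $R$ pointwise would match the meridians starting at $r=0$ with the same initial data. It would therefore be the identity in the given coordinates, forcing $w_1=w_2$. ∎

**Remark.** It matters that the potential lies outside the fractional power. Take positive radial potentials with $V_2(r)=V_1(\pi-r)$, both equal to $1$ on $R_0\cup S_0$. The same Wronskian calculation shows that the operators $A_{Y_j}+V_j$ have equal spectral projections from $S_0$ to $R_0$. So the conclusion of Theorem 1 for nonconstant potentials on surfaces is false for $(-\Delta_g+V)^\alpha$, and also for the wave equation with a potential.
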